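\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\title[Stability thresholds and Fano type]{Stability thresholds and Fano type for pairs with a big anticanonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14C20, 32Q20}
\keywords{K-stability, finite generation, varieties of Fano type, volume}

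\begin{document}

\begin{abstract}
Xu proved that a K-semistable klt pair with a big anticanonical class is of log Fano type, and that the bound $\delta\ge 1$ can be relaxed by an amount depending on the ample cone. We find the optimal form of his bound in every dimension. We also prove a bound below $1$ which depends only on the dimension and the volume, and we show that none can depend on the dimension alone, even for smooth varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

K\"ahler--Einstein metrics on manifolds with a big anticanonical class were studied by Darvas--Zhang \cite{DZ} and Dervan--Reboulet \cite{DR}. The anticanonical ring of such a manifold need not be finitely generated. Xu \cite[Theorem 1.1]{Xu23} showed that K-semistability rules this out: a klt projective pair $(X,\Delta)$ with $L=-K_X-\Delta$ big and $\delta(X,\Delta)\ge1$ is of log Fano type. The precise form of his result \cite[Theorem 3.4]{Xu23} only requires
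\[
\delta(X,\Delta)>\frac{n+1}{n+1+a(L)},
\]
where $n=\dim X$ and
\[
a(L):=\sup\left\{t\ \middle|\ \begin{array}{l}\text{there is an ample $\bQ$-divisor $P$ with}\\ \text{$P+tL$ ample and $L-P$ pseudoeffective}\end{array}\right\}\in(0,+\infty].
\]
In this note we ask how far below $1$ the threshold can be moved. In terms of $a(L)$ there is a complete answer.

\begin{thm}\label{t-a}
Let $(X,\Delta)$ be a klt projective pair of dimension $n\ge2$ with $-K_X-\Delta$ big, and set $a=a(-K_X-\Delta)$. If
\[
\delta(X,\Delta)>\frac{n+1}{n+1+2a},
\]
then $(X,\Delta)$ is of log Fano type, and its anticanonical ring is finitely generated.

The bound is optimal for every $n\ge2$ and every rational $a>0$. It is attained by a pair which is not of log Fano type, and it is approached by pairs whose anticanonical rings are not finitely generated.
\end{thm}

The number $a$ depends on the ample and pseudoeffective cones of $X$. Our second criterion is uniform, since it involves only the dimension and the volume. Put
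\[
C_n:=\tfrac92\,n(n-1)^n .
\]

\begin{thm}\label{t-vol}
Let $(X,\Delta)$ be a klt projective pair of dimension $n\ge2$ with $-K_X-\Delta$ big. Write $\delta=\delta(X,\Delta)$ and $V=\vol(-K_X-\Delta)$. If
\[
\delta^n\,V>C_n(1-\delta),\qquad\text{for instance if }\ \delta>1-\frac{V}{C_n+nV},
\]
then $(X,\Delta)$ is of log Fano type. The statement becomes false if $C_n$ is replaced by any number less than $\frac89C_n$.
\end{thm}

We deduce this from an inequality which holds for every big $\bQ$-Cartier divisor $L$:
\begin{equation}\label{e-main}
\delta(L)^n\vol(L)\le C_n\left(1-\frac{\delta(L)}{\lct(X,\Delta;\|L\|)}\right)\qquad\text{whenever }\lct(X,\Delta;\|L\|)<+\infty .
\end{equation}
Here the constant $C_n$ is optimal in every dimension (see Theorem~\ref{t-big}). One can view \eqref{e-main} as a version, sensitive to the base locus, of the bound $\delta(L)^n\vol(L)\le(n+1)^n$ of Fujita, Liu and Blum--Jonsson \cite{Fuj,Liu,BJ}.

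The volume cannot be removed from Theorem~\ref{t-vol}, even for smooth varieties without boundary.

\begin{thm}\label{t-smooth}
For every $n\ge2$ and $\varepsilon>0$, there is a smooth projective $n$-fold $X$ with $-K_X$ big and $\delta(X)>1-\varepsilon$ which is not of Fano type. For $n=2$ it can be chosen rational. For $n\ge3$ it can be chosen so that its anticanonical ring is not finitely generated.
\end{thm}

\begin{rem}
The divisors which show that $C_n$ is optimal in \eqref{e-main} are not anticanonical. Thus the best constant in Theorem~\ref{t-vol} lies between $4n(n-1)^n$ and $\frac92n(n-1)^n$, and we have not determined it.
\end{rem}

\begin{rem}
Fano type is characterized through the anticanonical model or the asymptotic base locus in \cite{CG,CP,Zhu}, and expected and minimal vanishing orders of big divisors are compared in \cite{JRT}. We know of no earlier improvement of the bound in \cite{Xu23}.

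Our proof of Theorem~\ref{t-a} refines Xu's argument by using bases compatible with two filtrations, as in Abban--Zhuang \cite{AZ}. The proof of \eqref{e-main} is of a different nature. It combines the section count of \cite{Fuj,Liu} with an inequality of Xu--Zhuang \cite{XZ} and with the joint distribution of two filtrations (compare \cite{BLXZ}). The main new point is Proposition~\ref{p-measure}, by which this distribution is an average of the distributions arising from a base locus along a smooth curve.
\end{rem}

\subsubsection*{Notation and Convention}
The ground field is algebraically closed of characteristic $0$, boundaries have rational coefficients, and $n=\dim X\ge2$. Terminology for pairs is that of \cite{KM}. A pair $(X,\Delta)$ is \emph{of log Fano type} if, for some $\bQ$-divisor $\Gamma\ge0$, the pair $(X,\Delta+\Gamma)$ is klt and $-K_X-\Delta-\Gamma$ is ample. A \emph{divisorial valuation} is a positive real multiple of $\ord_E$ for a prime divisor $E$ over $X$. Its log discrepancy with respect to $(X,\Delta)$ is written $A(v)$. We put $y_+=\max\{y,0\}$.

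\section{$S$-invariants and base ideals}

Let $(X,\Delta)$ be a klt projective pair and $L$ a big $\bQ$-Cartier $\bQ$-divisor. The degrees $m$ and $k$ are always taken sufficiently divisible. Let $R_m=H^0(X,mL)$, let $N_m=\dim R_m$, and let $\fb_m$ be the base ideal of $|mL|$. An \emph{$m$-basis type divisor} \cite{FO} is a divisor $D_m=\frac1{mN_m}\sum_i\operatorname{div}(s_i)$, where $\{s_i\}$ is a basis of $R_m$.

A basis is \emph{compatible} with a filtration if each step of the filtration is spanned by basis elements. Any two filtrations of a finite-dimensional space have a common compatible basis \cite[Lemma 3.1]{AZ}.

For a divisorial valuation $v$, let $S_m(v)$ be the maximum of $v(D_m)$ over all $m$-basis type divisors. It is attained by any basis compatible with $v$. We set
\[
S(v)=\lim_m S_m(v),\qquad \sigma(v)=\inf_m\frac{v(\fb_m)}m\le S(v),
\]
and
\[
\delta(L)=\inf_v\frac{A(v)}{S(v)},\qquad \delta_m(L)=\inf_v\frac{A(v)}{S_m(v)},\qquad \delta(X,\Delta)=\delta(-K_X-\Delta).
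\]

\begin{thm}[{\cite{BJ}; see also \cite[Theorem 2.4]{Xu23}}]\label{t-BJ}
The following hold.
\begin{enumerate}
\item If $E$ is a prime divisor on a resolution $\mu\colon Y\to X$, then $S(E)=\frac1{\vol(L)}\int_0^\infty\vol(\mu^*L-tE)\,dt$.
\item Given $\varepsilon>0$, for $m\gg0$ we have $S_m(v)\le(1+\varepsilon)S(v)$ for all $v$.
\item We have $\lim_m\delta_m(L)=\delta(L)>0$.
\end{enumerate}
\end{thm}

For a graded sequence of ideals $\fa_\bullet$, put $v(\fa_\bullet)=\inf_jv(\fa_j)/j$ and $\lct(\fa_\bullet)=\sup_j j\cdot\lct(X,\Delta;\fa_j)$. We abbreviate
\[
c(L):=\lct(X,\Delta;\|L\|)=\lct(\fb_\bullet).
\]
If $w$ is centered at a closed point $x$, we put $\fa_t(w)=\{f\in\cO_{X,x}\mid w(f)\ge t\}$ and $\vol(w)=\lim_{t\to\infty} n!\,t^{-n}\dim\cO_{X,x}/\fa_t(w)$. Note that $\lct(\fa_\bullet(w))\le A(w)$. We need three known local results.

\begin{thm}\label{t-local}
Let $x\in X$ be a closed point.
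\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{Xu20})} If $\lct(\fa_\bullet)<+\infty$, then $\lct(\fa_\bullet)=A(v)/v(\fa_\bullet)$ for some quasi-monomial valuation $v$.
\item \textup{(\cite[Theorem 3.11]{XZ})} Let $v,w$ be divisorial valuations centered at $x$, and let $\fc_j=\sum_{i=0}^j\fa_i(v)\cap\fa_{j-i}(w)$. Then $\lct(\fc_\bullet)\le\lct(\fa_\bullet(v))+\lct(\fa_\bullet(w))$.
\item \textup{(\cite{LX,BL}, together with \cite[Theorem 27]{Liu})} The infimum of $A(w)^n\vol(w)$ over divisorial valuations $w$ centered at $x$ is at most $n^n$.
\end{enumerate}
\end{thm}

\begin{lem}\label{l-point}
If $\lct(\fa_\bullet)<\theta$, then there is a divisorial valuation $v$, centered at a closed point of $X$, with $v(\fa_\bullet)=1$ and $A(v)<\theta$.
\end{lem}

\begin{proof}
The valuation in Theorem~\ref{t-local}(1) is monomial along a stratum of a log resolution. Regard it as a monomial valuation, with some weights possibly zero, in local coordinates at a general closed point of that stratum. Increase all $n$ weights slightly to positive rational numbers. The value on $\fa_\bullet$ does not decrease, and $A$ is linear in the weights. Now rescale.
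\end{proof}

\section{Fano type criteria}

We keep the notation of the previous section. Both criteria are lower bounds for $c(L)$, and they are applied through the following observation.

\begin{lem}[{\cite[Lemma 3.1]{Xu23}}]\label{l-FT}
Suppose $L=-K_X-\Delta$. Then $(X,\Delta)$ is of log Fano type if and only if $c(L)>1$. In particular, it is not of log Fano type if $A(E)\le\sigma(E)$ for some $E$.
\end{lem}

\begin{proof}
The condition $c(L)>1$ says that $(X,\Delta+G)$ is klt for some effective $G\sim_\bQ L$. This holds for a pair of log Fano type. Conversely, write $L\sim_\bQ P+G'$ with $P$ ample and $G'\ge0$, and take $\Gamma=(1-\varepsilon)G+\varepsilon G'$ with $\varepsilon$ small.
\end{proof}

\subsection{The bound from the ample cone}

\begin{thm}\label{t-ample}
For every big $L$, we have $c(L)\ge\bigl(1+\frac{2a(L)}{n+1}\bigr)\delta(L)$.
\end{thm}

\begin{proof}
Fix a rational number $0<t<a(L)$, and an ample $P$ with $P+tL$ ample and $L-P$ pseudoeffective. Choose two distinct prime divisors $H_1,H_2$ in a very ample system $|qP|$. For $0\le s\le1$ we have $\vol(L-sP)\ge(1-s)^n\vol(L)$, so $qS(H_i)\ge\frac1{n+1}$.

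A basis of $R_m$ compatible with both $H_1$ and $H_2$ gives
\[
D_m=\Gamma_m+S_m(H_1)H_1+S_m(H_2)H_2,\qquad\Gamma_m\ge0 .
\]
Thus $\Gamma_m\sim_\bQ L-\lambda_mP$ with $\lim_m\lambda_m\ge\frac2{n+1}$, and
\[
\Gamma_m+\lambda_m(P+tL)\sim_\bQ(1+t\lambda_m)L .
\]
Since $P+tL$ is ample, it follows that
\[
\frac{c(L)}{1+t\lambda_m}\ge\lct(X,\Delta;\Gamma_m)\ge\lct(X,\Delta;D_m)\ge\delta_m(L).
\]
Let $m\to\infty$, and then let $t\to a(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-a}]
The pair is of log Fano type by Theorem~\ref{t-ample} and Lemma~\ref{l-FT}, and finite generation follows from \cite{BCHM}. Optimality is shown in Example~\ref{x-a}.
\end{proof}

\subsection{The bound from the volume}

We begin by showing that base components lying over a single point impose no asymptotic condition of their own. This is where the completeness of $|mL|$ is used.

\begin{lem}\label{l-max}
Let $\mu\colon Y\to X$ be a projective resolution with $\fb_m\cO_Y=\cO_Y(-mB)$ and $\mu^*L-B$ big. Let $x\in X$ be a closed point, and let $D$ be obtained from $B$ by deleting the components mapped to $x$. Suppose that $\Gamma\ge0$ is a Cartier divisor on $X$ with $\mu^*\Gamma\ge tD$, where $t\in\bQ_{>0}$. Then $v(\Gamma)\ge t\sigma(v)$ for every divisorial valuation $v$.
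\end{lem}

\begin{proof}
After multiplying $\Gamma$ and $t$ by the same integer, we may assume $t=mq$ with $q$ an integer. Replace $Y$ by a higher model, and $B,D$ by their pullbacks, so that
\[
\bigl(\fb_m^q+\cO_X(-\Gamma)\bigr)\cO_Y=\cO_Y(-tB').
\]
Then $D\le B'\le B$, so $B-B'$ is effective and supported over $x$.

We claim that $\mu^*L-B'$ is nef. It has nonnegative degree on curves lying over $x$, because $-B'$ is $\mu$-nef. For all other curves we use
\[
\mu^*L-B'=(\mu^*L-B)+(B-B'),
\]
where the first term is semiample. This expression also shows that $\mu^*L-B'$ is big. A nef and big divisor has asymptotic vanishing order zero along $v$. Hence $\sigma(v)\le v(B')\le v(\Gamma)/t$.
\end{proof}

Next we attach a measure to the following data:
\begin{itemize}
\item a closed point $x\in X$, a very ample divisor $H$ on $X$, and a projective resolution $\mu\colon Y\to X$;
\item a nonzero $\bQ$-divisor $D=\sum d_iE_i$ on $Y$, with $d_i>0$ and $\mu(E_i)\ne\{x\}$ for all $i$;
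\item a divisorial valuation $w=\lambda\ord_{F_0}$, where $F_0\subset Y$ is a prime divisor mapped to $x$.
\end{itemize}
Put $F=\lambda^{-1}F_0$, and write $H$ also for $\mu^*H$. For a section $s$, put $\ord_D(s)=\min_i\ord_{E_i}(s)/d_i$. Given a positive integer $\ell$, choose a basis $\{e_j\}$ of $H^0(X,k\ell H)$ compatible with both $\ord_D$ and $w$, and set
\begin{equation}\label{e-nu}
(t_j,\tau_j)=\frac1k\bigl(\ord_D(e_j),\,w(e_j)\bigr).
\end{equation}
Let $\nu_{\ell,k}$ be the sum of the point masses of weight $n!/k^n$ at the points $(t_j,\tau_j)$. On the half-plane $\bH=\{(t,\tau)\mid t>0\}$ we also consider the measures
\[
\nu^\beta=\mathbf 1_{\{\tau\ge\beta t\}}\,t^{n-2}\,dt\,d\tau\qquad(\beta\ge0).
\]

\begin{prop}\label{p-measure}
The limit $\nu=\lim_{\ell}\lim_k\nu_{\ell,k}$ exists on $\bH$, in the sense of integration against continuous functions with compact support. It satisfies $\nu\{\tau<1\}\le\vol(w)$, and
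\[
\nu=\int\nu^\beta\,d\kappa(\beta)
\]
for a nonnegative measure $\kappa$ on $(0,\infty)$.
\end{prop}

\begin{proof}
\emph{Step 1: existence and homogeneity.} Write $\xi_\ell(t,\tau)=\ell H-tD-\tau F$. For $t>0$ and $\tau\ge0$, we have
\[
\lim_k\nu_{\ell,k}\bigl([t,\infty)\times[0,\tau)\bigr)=\vol(\xi_\ell(t,0))-\vol(\xi_\ell(t,\tau))=:M_\ell(t,\tau).
\]
Trivialize $H$ at $x$ by a global section not vanishing there. The mass on the left is $n!/k^n$ times the dimension of the image of
\[
\{s\in H^0(X,k\ell H)\mid\ord_D(s)\ge kt\}\longrightarrow\cO_{X,x}/\fa_{k\tau}(w).
\]
These images increase with $\ell$. So $M_\ell(t,\tau)$ is nondecreasing in $\ell$ and is at most $\vol(w)\tau^n$.

It follows that for every rectangle $Q=[t_1,t_2)\times[\tau_1,\tau_2)$ with $t_1>0$, the limits
\[
\nu_\ell(Q):=\lim_k\nu_{\ell,k}(Q)\qquad\text{and}\qquad\lim_\ell\nu_\ell(Q)
\]
exist. Uniform approximation by step functions now gives the measure $\nu$. It is supported on $\{\tau\ge0\}$, and the open set $\{\tau<1\}$ has mass at most $\vol(w)$.

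For positive integers $q$ we have $M_{q\ell}(qt,q\tau)=q^nM_\ell(t,\tau)$. Therefore $\nu$ is homogeneous of degree $n$ under rational dilations, and by continuity under all dilations.

\medskip
\emph{Step 2: restricted volumes.} We use the following facts from \cite{BFJ,ELMNP}. The volume is a $C^1$ function on the big cone of $Y$. For a prime divisor $E$ and a big class $\xi$, the derivative $\frac1n\frac{d}{ds}\big|_{s=0}\vol(\xi+sE)$ is zero if $E$ lies in the augmented base locus $\mathbf B_+(\xi)$. On the open convex cone of classes with $E\not\subset\mathbf B_+(\xi)$, it equals the restricted volume $\vol_{Y|E}(\xi)$, which is positive and has concave $(n-1)$-th root. This cone is preserved by adding a nef class, or an effective divisor not containing $E$.

Fix $0<t_1<t_2$. Call an index $i$ \emph{active} if $E_i\not\subset\mathbf B_+(\xi')$ for some $\xi'=\xi_{\ell'}(t',\tau')$ with $t'>0$ and $\tau'\ge0$. A general member of $|H|$ through $x$ contains no $\mu(E_i)$. Hence for some $\varepsilon>0$, the class $H-2\varepsilon F$ is represented by an effective $\bR$-divisor containing no $E_i$. For active $i$, the identity
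\[
\xi_\ell(t,\tau)=\frac t{t'}\xi'+\frac\ell2(H-2\varepsilon F)+\Bigl(\frac\ell2-\frac{t\ell'}{t'}\Bigr)H+\Bigl(\varepsilon\ell-\tau+\frac{t\tau'}{t'}\Bigr)F
\]
shows that, for $\ell\gg0$, we have $E_i\not\subset\mathbf B_+(\xi_\ell(t,\tau))$ for all $t\in[t_1,t_2]$ and all $\tau\le\varepsilon\ell$.

Put $g_i(t,\tau)=\vol_{Y|E_i}(\xi_\ell(t,\tau))$. The function $g_i(t,\cdot)^{1/(n-1)}$ is positive and concave on $(-\infty,\varepsilon\ell]$, and therefore nonincreasing.

\medskip
\emph{Step 3: monotonicity in $\tau$.} Let $Q=[t_1,t_2)\times[\tau,\tau+h)$ with $\tau\ge0$. For $\ell\gg0$, differentiating the volume in $t$ gives
\[
\nu_\ell(Q)=n\sum_{i\text{ active}}d_i\int_{t_1}^{t_2}\bigl(g_i(t,\tau)-g_i(t,\tau+h)\bigr)\,dt ,
\]
and similarly for the translate $Q+(0,h)$. Let $\gamma_0\ge\gamma_1\ge\gamma_2$ be the values of $g_i(t,\cdot)$ at $\tau$, $\tau+h$ and $\tau+2h$. By Step 2,
\[
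\gamma_1^2\ge\gamma_0\gamma_2\qquad\text{and}\qquad\frac{\gamma_1}{\gamma_0}\ge\Bigl(1-\frac h{\varepsilon\ell-\tau}\Bigr)^{n-1}.
\]
Consequently
\[
\gamma_1-\gamma_2\ge\frac{\gamma_1}{\gamma_0}(\gamma_0-\gamma_1)\ge\Bigl(1-\frac h{\varepsilon\ell-\tau}\Bigr)^{n-1}(\gamma_0-\gamma_1).
\]
Thus $\lim_\ell\nu_\ell(Q+(0,h))\ge\lim_\ell\nu_\ell(Q)$. The same inequality is trivial for rectangles inside $\{\tau<0\}$.

Given $h_0>0$, we iterate this inequality on grids of mesh $h_0/q$ and let $q\to\infty$. We obtain $\int f(t,\tau-h_0)\,d\nu\ge\int f\,d\nu$ for every continuous $f\ge0$ with compact support. So the distribution $\partial_\tau\nu$ is a nonnegative measure.

\medskip
\emph{Step 4: the decomposition.} The measure $\partial_\tau\nu$ is homogeneous of degree $n-1$ and is supported on $\{\tau\ge0\}$. In the coordinates $t$ and $\beta=\tau/t$, it therefore has the form $t^{n-2}dt\otimes\kappa$ for a measure $\kappa$ on $[0,\infty)$. Then $\nu$ and $\int\nu^\beta d\kappa$ have the same $\tau$-derivative and both vanish for $\tau<0$, so they are equal. Finally, $\kappa$ has no atom at $0$, because $\nu^0\{\tau<1\}=+\infty$.
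\end{proof}

The constant $C_n$ comes from an estimate for the measures $\nu^\beta$.

\begin{lem}\label{l-plane}
Let $\rho>1$, let $\alpha=\frac1{\rho(\rho-1)}$, and let $\phi(t,\tau)=1-\alpha(t-\rho)-(\tau-n)$. Then for all $\beta>0$,
\[
\int_{\{t\ge1\}}\phi_+\,d\nu^\beta\le C_n\Bigl(1-\frac1\rho\Bigr)\,\nu^\beta\{\tau<1\}.
\]
\end{lem}

\begin{proof}
We may assume that the triangle $\Omega=\{t\ge1,\ \tau\ge\beta t,\ \phi\ge0\}$ has nonempty interior. Let $(t_0,\tau_0)$ be its barycenter with respect to $\nu^\beta$, and set
\[
y_0=\tau_0-\beta t_0,\qquad b=\frac{(n-2)(t_0-1)}{t_0},\qquad p=\frac{t-t_0}{t_0-1},\qquad q=\frac{\tau-\beta t}{y_0}.
\]
On $\Omega$ we have $p\ge-1$, $q\ge0$ and $t^{n-2}\le t_0^{n-2}e^{bp}$. The function $2-(1+b)p-q$ has mean $1$ on $\Omega$. Bounding it by its positive part and integrating in $q$, we get
\[
\nu^\beta(\Omega)\le(t_0-1)\,y_0\,t_0^{n-2}\int_{-1}^2\tfrac12\bigl(2-(1+b)p\bigr)_+^2\,e^{bp}\,dp .
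\]
For $p<2$ we have $\frac p{2-p}\ge\frac p2$, and so
\[
2-(1+b)p=(2-p)\Bigl(1-\frac{bp}{2-p}\Bigr)\le(2-p)\,e^{-bp/2}.
\]
The last integral is therefore at most $\int_{-1}^2\frac12(2-p)^2dp=\frac92$. The arithmetic--geometric mean inequality gives $(\beta t_0)^{n-1}y_0\le(n-1)^{n-1}(\tau_0/n)^n$. Hence
\[
\nu^\beta(\Omega)\le\tfrac92(n-1)^{n-1}\beta^{1-n}\,\psi(t_0,\tau_0),\qquad\text{where }\ \psi(t,\tau)=\Bigl(1-\frac1t\Bigr)\Bigl(\frac\tau n\Bigr)^n .
\]

The function $\log\psi$ is concave on $\{t>1,\ \tau>0\}$, and its tangent plane at $(\rho,n)$ is $\log(1-1/\rho)+1-\phi$. With $\phi_0=\phi(t_0,\tau_0)$, it follows that
\[
\int_\Omega\phi\,d\nu^\beta=\phi_0\,\nu^\beta(\Omega)\le\tfrac92(n-1)^{n-1}\beta^{1-n}\Bigl(1-\frac1\rho\Bigr)\phi_0e^{1-\phi_0}.
\]
We conclude because $\phi_0e^{1-\phi_0}\le1$ and $\nu^\beta\{\tau<1\}=\frac{\beta^{1-n}}{n(n-1)}$.
\end{proof}

We can now prove \eqref{e-main}.

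\begin{thm}\label{t-big}
Let $L$ be a big $\bQ$-Cartier $\bQ$-divisor on a klt projective pair of dimension $n\ge2$, and assume $c(L)<+\infty$. Then
\[
\delta(L)^n\vol(L)\le C_n\Bigl(1-\frac{\delta(L)}{c(L)}\Bigr).
\]
The constant is optimal for every $n$, even for $X$ smooth and $\Delta=0$.
\end{thm}

\begin{proof}
Both sides are unchanged when $L$ is rescaled, so we may assume that $L$ is Cartier. Write $\delta=\delta(L)$, and fix $\rho>c(L)/\delta$. By Lemma~\ref{l-point}, there is a divisorial valuation $v$, centered at a closed point $x$, with
\[
\sigma(v)=1\qquad\text{and}\qquad A(v)<\delta\rho .
\]
Since $A(v)\ge\delta S(v)\ge\delta$, we have $\rho>1$. Let $\alpha$ and $\phi$ be as in Lemma~\ref{l-plane}, and put $\theta=\alpha\rho+n$. Thus $\phi=\theta+1-\alpha t-\tau$.

Let $w$ be any divisorial valuation centered at $x$, scaled so that $A(w)=n\delta$. Apply Theorem~\ref{t-local}(2) to $\alpha v$ and $w$. The resulting sequence satisfies
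\[
\lct(\fc_\bullet)\le\alpha A(v)+A(w)<\delta\theta .
\]
Lemma~\ref{l-point} gives a divisorial valuation $u$ with $u(\fc_\bullet)=1$ and $A(u)<\delta\theta$. It is necessarily centered at $x$. From the definitions of $\delta$ and $\fc_\bullet$, we get
\begin{equation}\label{e-u}
S(u)<\theta\qquad\text{and}\qquad u(f)\ge\alpha v(f)+w(f)-2\quad\text{for all }f\in\cO_{X,x}.
\end{equation}

Fix a large $m$. Take $Y$, $B$ and $D$ as in Lemma~\ref{l-max}, with $w$ given by a divisor on $Y$. Note that $D\neq0$, as otherwise Lemma~\ref{l-max} with $\Gamma=0$ would give $\sigma(v)=0$. Choose a very ample $H$ with $|H-L|$ base-point-free, and form the bases $\{e_j\}$ of \eqref{e-nu}. Lemma~\ref{l-max} gives $v(e_j)\ge kt_j$, so \eqref{e-u} yields
\begin{equation}\label{e-ej}
u(e_j)+2\ge k(\alpha t_j+\tau_j).
\end{equation}

Let $V_k=H^0(Y,k(\mu^*L-B))\subseteq R_k$, and let $\{s_i\}$ be a basis of $V_k$ compatible with $u$. Multiply by the $k$-th power of a section of $\ell H-L$ not vanishing at $x$. This preserves the values of $u$. Since $B\ge D$, it embeds $V_k$ in the span of those $e_j$ with $t_j\ge1$. Comparing the quotients of these two spaces by $\{u\ge kz-2\}$ and using \eqref{e-ej}, we find that for every $z\in\bR$,
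\[
\#\{i\mid u(s_i)+2<kz\}\le\#\{j\mid t_j\ge1,\ \alpha t_j+\tau_j<z\}.
\]
Integration over $z\le\theta+1$ gives
\[
\sum_i\Bigl(\theta+1-\frac{u(s_i)+2}k\Bigr)\le\sum_{t_j\ge1}\phi_+(t_j,\tau_j).
\]

The set $\{s_i\}$ extends to a basis of $R_k$, so $\sum_iu(s_i)\le kN_kS_k(u)$. The function $\phi_+\mathbf 1_{\{t\ge1,\,\tau\ge0\}}$ is upper semicontinuous with compact support in $\bH$. We multiply by $n!/k^n$, let $k\to\infty$, and then let $\ell\to\infty$. By Proposition~\ref{p-measure} and Lemma~\ref{l-plane},
\[
(\theta+1)\vol(\mu^*L-B)-\theta\vol(L)\le\int_{\{t\ge1\}}\phi_+\,d\nu\le C_n\Bigl(1-\frac1\rho\Bigr)\vol(w).
\]

The right-hand side does not depend on $m$. By Fujita approximation \cite[Theorem 11.4.11]{Laz}, the supremum of $\vol(\mu^*L-B)$ over $m$ is $\vol(L)$. Recalling that $A(w)=n\delta$, we obtain
\[
\delta^n\vol(L)\le C_n\Bigl(1-\frac1\rho\Bigr)\frac{A(w)^n\vol(w)}{n^n}.
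\]
Now take the infimum over $w$, using Theorem~\ref{t-local}(3), and let $\rho\to c(L)/\delta$. Optimality is shown in Example~\ref{x-vol}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-vol}]
If $(X,\Delta)$ is not of log Fano type, then $c(-K_X-\Delta)\le1$ by Lemma~\ref{l-FT}. Theorem~\ref{t-big} then gives $\delta^nV\le C_n(1-\delta)$. If $1-\delta<V/(C_n+nV)$, then Bernoulli's inequality gives
\[
C_n(1-\delta)<V\bigl(1-n(1-\delta)\bigr)\le\delta^nV .
\]
The last assertion follows from Example~\ref{x-vol}(a).
\end{proof}

\section{Examples}

Let $C$ be a smooth projective curve and $T$ a torus of dimension $n-1$. By a \emph{toric fibration} we mean a smooth projective $T$-variety $X$ with an invariant morphism $\pi\colon X\to C$ of the following local form. Near each point of $C$, it is pulled back by an \'etale coordinate from a toric morphism $Z\to\mathbb A^1$, where $Z$ is smooth with torus $T\times\mathbb G_m$ and the morphism extends the second projection. The invariant prime divisors on $X$ are the horizontal toric divisors and the components of fibers. Any finite sum of them has simple normal crossings.

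The next lemma is a variant of the degeneration argument used for toric varieties in \cite{BJ}.

\begin{lem}\label{l-T}
Let $X$ be a toric fibration, $\Delta$ an invariant klt boundary, and $L$ a big $\bQ$-divisor. Then $\delta(L)=\inf_EA(E)/S(E)$, where $E$ runs through the invariant prime divisors on $X$.
\end{lem}

\begin{proof}
To a complete flag $W_\bullet$ of $R_m$ attach the number $mN_m\lct(X,\Delta;\prod_j\fb(W_j))$, where $\fb(W_j)$ is the base ideal of $W_j$. This function on the flag variety is $T$-invariant, constructible and lower semicontinuous. Its value on a flag refining the filtration by $v$ is at most $A(v)/S_m(v)$, so its minimum is at most $\delta_m(L)$.

By Borel's fixed point theorem, the minimum is attained at a $T$-fixed flag. A compatible basis of eigenvectors gives an invariant $D_m$ with $\lct(X,\Delta;D_m)\le\delta_m(L)$. Since $\Delta+D_m$ has simple normal crossing support, some invariant $E$ satisfies $A(E)/S_m(E)\le\delta_m(L)$. We conclude by Theorem~\ref{t-BJ}.
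\end{proof}

In each example below, the weights of $R_m$ lie in $m\square$ for a polytope $\square$. The space of weight $mu$ is a complete linear series on $C$ of degree $mf(u)+O(1)$, for a concave function $f$ (compare \cite{PS}). By Riemann--Roch, $\vol(L)=n!\int_\square f_+$. For $f(u)>0$, the vanishing orders of this series at any point of $C$ have average $mf(u)/2+O(1)$. We write $\langle\cdot\rangle$ for the mean with respect to $f_+\,du$.

\begin{expl}\label{x-a}
Let $(C,o)$ be an elliptic curve and $p\in C$ a non-torsion point. Let $X=\bP_C(\cO(o)\oplus\cO^{n-1})$, with tautological class $\xi$ and fiber class $F$. The coordinate divisors are $E\sim\xi-\pi^*o$ and $D_1,\dots,D_{n-1}\sim\xi$, and their sum is anticanonical.

Fix a rational $a>0$. Choose rational numbers $0<b\le1$ and $0\le d\le\frac2{n+1}$ small enough that $\eta:=a(b+d)$ and $\varepsilon:=\eta+d$ satisfy $\varepsilon\le n-1$. Put
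\[
\Delta=(1-b)E+\Bigl(1-\frac\varepsilon{n-1}\Bigr)\sum_iD_i+d\,\pi^*p .
\]
Then $L=-K_X-\Delta\sim_\bQ bE+\varepsilon\xi-d\,\pi^*p$.

The nef cone is spanned by $\xi$ and $F$, and the pseudoeffective cone by $\xi-F$ and $F$. Let $P\equiv y\xi+zF$ with $y,z>0$, and let $t>0$. Then $P+tL$ is ample exactly when $z>t(b+d)$, and $L-P$ is pseudoeffective exactly when $y+z\le\eta$. Therefore $a(L)=a$.

A monomial section of $mL$ with order $m(b+s)$ along $E$ has its coefficient in $H^0(C,m(so-dp))$. So $s$ is distributed on $[d,\varepsilon]$ with density proportional to $(s-d)(\varepsilon-s)^{n-2}$. This gives
\[
\sigma(E)=b+d,\qquad S(E)=b+d+\frac{2\eta}{n+1},\qquad S(D_i)=S(F)=\frac\eta{n+1}.
\]
The $D_i$ and all fibers satisfy $S\le A$, while $A(E)=b$. By Lemma~\ref{l-T},
\[
\delta(X,\Delta)=\frac b{b+d}\cdot\frac{n+1}{n+1+2a}.
\]
Since $A(E)\le\sigma(E)$, the pair is not of log Fano type. For $d=0$ it attains the bound in Theorem~\ref{t-a}.

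For $d>0$, the divisor $d(o-p)$ is not torsion. So the values of $s$ on nonzero eigensections have infimum $d$, and this infimum is not attained. A ring with finitely many generators, which may be taken to be eigensections, would attain it. Hence the anticanonical ring is not finitely generated. Letting $d\to0$ with $b$ fixed, we approach the bound.
\end{expl}

\begin{expl}\label{x-vol}
Put $r=n-1$, and fix integers $d>j\ge0$. On $\bP_{\bP^1}(\cO(j)\oplus\cO^r)$ we have coordinate divisors $D_0\sim\xi-jF$ and $D_1,\dots,D_r\sim\xi$, and the section $W=D_1\cap\dots\cap D_r$. Let $X$ be the blowup of $d$ distinct points of $W$, with exceptional divisors $G_1,\dots,G_d$. It is a toric fibration. We keep the notation $D_i$ and $W$ for strict transforms, and $\xi$ and $F$ for pullbacks. For rational $\varepsilon,\lambda>0$, let
\[
L=(r+\varepsilon)\xi+(\lambda-j\varepsilon)F-\Bigl(r+\frac\lambda d\Bigr)\sum_lG_l .
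\]

Consider a monomial section of $mL$ with total order $m(r+s)$ along $D_1,\dots,D_r$, where $-r\le s\le\varepsilon$. Its coefficient has degree $m(\lambda-js)$, and must vanish to order $m(\lambda/d-s)_+$ at each of the $d$ points. Hence
\[
f=\min\{\lambda,ds\}-js,\qquad\vol(L)=nr\int_0^\varepsilon(r+s)^{r-1}f_+\,ds .
\]
There are no sections with $s<0$, so $\sigma(\ord_W)\ge r$. In both cases below $A(\ord_W)=r$, and therefore $c(L)\le1$. Moreover,
\[
S(D_0)=\varepsilon-\langle s\rangle,\qquad S(D_i)=1+\frac{\langle s\rangle}r\quad(1\le i\le r),
\]
and every component of a fiber has $S\le\frac12\langle f\rangle+\varepsilon+\lambda/d$.

\smallskip
(a) Take $j=0$, $\lambda<2$ and $\varepsilon<1$. Choose $d$ distinct irreducible fibers $F_l$, and put
\[
\Delta=(1-\varepsilon)D_0+\frac\lambda d\sum_lG_l+\frac{2-\lambda}d\sum_lF_l .
\]
Then $L\sim_\bQ-K_X-\Delta$. Let $\varepsilon\to0$ and $\varepsilon d\to\infty$. Eventually the pair is klt, and $D_0$ and all fiber components satisfy $S<A$. So $1/\delta=1+\langle s\rangle/r$ by Lemma~\ref{l-T}. Since $\langle s\rangle\sim\varepsilon/2$ and $\vol(L)\sim nr^r\lambda\varepsilon$, we get
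\[
\frac{\delta^n\vol(L)}{1-\delta}\longrightarrow2\lambda\,n(n-1)^n .
\]
These pairs are not of log Fano type, and the limit tends to $\frac89C_n$ as $\lambda\to2$.

\smallskip
(b) Take $\Delta=0$, $\lambda<3$, $\varepsilon=\lambda/j$ and $d=j^2$, and let $j\to\infty$. Then
\[
\tfrac12\langle f\rangle\to\frac\lambda3<1,\qquad\langle s\rangle\sim\frac\varepsilon3,\qquad\vol(L)\sim\tfrac12nr^r\lambda\varepsilon .
\]
Again $1/\delta(L)=1+\langle s\rangle/r$ for large $j$, and
\[
\frac{\delta(L)^n\vol(L)}{1-\delta(L)/c(L)}\ge\frac{\delta(L)^n\vol(L)}{1-\delta(L)}\longrightarrow\tfrac32\lambda\,n(n-1)^n .
\]
The limit tends to $C_n$ as $\lambda\to3$.
\end{expl}

\begin{proof}[Proof of Theorem~\ref{t-smooth}]
Fix a large odd integer $d$. We will use the following fact about toric surfaces: the primitive vectors inserted in the minimal resolution of a cone lie in the convex hull of $0$ and the two primitive generators of that cone.

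\smallskip
\emph{The case $n=2$.} Choose distinct points $p_0,\dots,p_4\in\bP^1$. We modify the trivial $\bP^1$-bundle over these points according to fans in the upper half-plane. Each fan has the rays $(\pm1,0)$. The remaining rays are $(-d,1)$ over $p_0$, and $(0,1)$ and $(d,2)$ over each of $p_1,\dots,p_4$. Over any other point the remaining ray is $(0,1)$. Let $X$ be the minimal resolution of the resulting surface. It is a rational toric fibration.

Let $\chi$ be the fiber coordinate. An eigensection of $-mK_X$ has the form $g\chi^{ms}(\chi\partial_\chi)^m$, where $g$ is a rational section of $-mK_{\bP^1}$. Put $z_p=\ord_p(g)/m$. The order of this section along the divisor given by a ray $(i,j)$ over $p$ is
\[
m\bigl(1+is+j(z_p-1)\bigr).
\]
By the fact above, the inserted rays impose no new conditions. So the section is regular exactly when $|s|\le1$ and
\[
z_{p_0}\ge ds,\qquad z_{p_l}\ge\tfrac12(1-ds)_+\quad(1\le l\le4),\qquad z_p\ge0\quad\text{elsewhere}.
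\]
Thus $f=2-ds-2(1-ds)_+=\min\{ds,2-ds\}$. It follows that $-K_X$ is big, and that the divisor $E$ given by $(1,0)$ has $\sigma(E)=1=A(E)$. Hence $X$ is not of Fano type.

We compute $\langle s\rangle=\frac1d$, $\langle f\rangle=\frac23$ and $\langle(1-ds)_+\rangle=\frac16$. So the limiting average $\bar z_p$ of $z_p$ over a compatible basis is $\frac43$ at $p_0$, is $\frac5{12}$ at $p_1,\dots,p_4$, and is $\frac13$ elsewhere. The divisor given by $(i,j)$ has
\[
S-1=\frac id+j(\bar z_p-1).
\]
This linear function equals $1/d$ on $(1,0)$ and is negative on the other original rays. It is therefore at most $1/d$ on the inserted rays. By Lemma~\ref{l-T}, $\delta(X)=\frac d{d+1}$.

\smallskip
\emph{The case $n\ge3$.} Let $Z$ be the product of $\bP^{n-3}$ with the minimal resolution of the complete toric surface with rays $(1,0)$ and $(-d,\pm1)$. Its anticanonical polytope is
\[
\square=\{(s,y)\mid s\ge-1,\ |y|\le1-ds\}\times\square',
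\]
where $\square'$ is a simplex with barycenter $0$. Let $C$ be a curve of genus $2$, and let $G$ be a divisor of degree $4d$ on $C$ with $G-2dK_C$ not torsion. Let $X\to C$ be the $Z$-bundle obtained by twisting the first torus coordinate by $\cO_C(G)$. We choose the sign so that, for $u=(s,\dots)\in\square$, the space of weight $mu$ in $H^0(X,-mK_X)$ is $H^0(C,m(sG-K_C))$.

Then $f=4ds-2$, which is positive for $\frac1{2d}<s\le\frac1d$. So $-K_X$ is big. The values of $s$ on nonzero eigensections have infimum $\frac1{2d}$, and this infimum is not attained. As in Example~\ref{x-a}, the anticanonical ring is not finitely generated. In particular, $X$ is not of Fano type.

By symmetry, $\langle u\rangle=(\langle s\rangle,0,\dots,0)$, and $0<\langle s\rangle<1/d$. The horizontal divisor given by a primitive vector with first coordinate $i$ has $S=1+i\langle s\rangle$, and here $i\le1$. Each fiber has $S=\frac12\langle f\rangle\le1$. Lemma~\ref{l-T} gives $\delta(X)>\frac d{d+1}$.
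\end{proof}

\end{document}
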